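\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BF}{{\mathbf F}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\la}{\lambda}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
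\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Differential equations and $n$-congruent elliptic curves]
{On differential equations and families of $n$-congruent elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a single short proof of the known equations for the twists $X_E(n)$
and $X_E^-(n)$ of the modular curve $X(n)$, for $n=7,9,11$. As $E$ varies,
these equations satisfy a first order linear differential equation. By rigidity
the twist can then be read off from the eigenvalues of matrices of size at
most $5$. The proof uses no covariants and no Gr\"obner bases, can be checked
by hand, and makes no exception of $j(E)=0,1728$.
\end{abstract}

\maketitle

\section{Introduction}

An {\em $n$-congruence} between elliptic curves $E'$ and $E$ is an
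isomorphism of Galois modules $E'[n] \to E[n]$. It is {\em direct} if it
preserves the Weil pairing, and {\em reverse} if it inverts it. With $E$ fixed,
the congruences of these two kinds are classified by twists $X_E(n)$ and
$X_E^-(n)$ of the modular curve $X(n)$.

The study of explicit equations began with the work of Rubin and
Silverberg~\cite{RS} in genus $0$. Halberstadt and Kraus~\cite{HK} found a
plane quartic model for $X_E(7)$, from which Poonen, Schaefer and
Stoll~\cite{PSS} deduced one for $X_E^-(7)$. Fisher~\cite{F1} recovered these,
and found the equations for $n=9$ and $n=11$ under the assumption
$j(E) \ne 0,1728$. For each $n$ he builds the matrix that twists $X(n)$ out of
covariants or contravariants of $\SL_2(\Z/n\Z)$, and substitutes it into the
equations for $X(n)$. For $n=9,11$ the coefficients are then simplified using
Gr\"obner bases. The published account~\cite{F2} of the cases $n=7,11$ is again
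by invariant theory. For $n=9$ Fisher~\cite{F3} later gave another proof, valid
for all $j(E)$. It views $X(9)$ as a Kummer covering of $X(3)$, treats curves
with a rational $3$-torsion point by explicit changes of co-ordinates, and
finishes by restriction and corestriction.

We prove all six formulae by one argument. As $E$ varies over $\C$, the curve
$X_E(n)$ only moves by linear changes of co-ordinates. The matrix describing
this motion is complicated, but its logarithmic derivative is very simple, and
we write down only the latter. That it preserves the proposed equations is a
matter of the product rule. The twisting matrix is then a solution of a linear
differential equation, and all we need to know about it is its monodromy. This
is a representation of $\PSL_2(\Z)$ of dimension at most $5$, and is determined
by the exponents at the cusp.

The tools are not new. Linear differential equations attached to $X(7)$ go back
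to Halphen and Hurwitz; see Kopeliovich and Sanabria Malag\'on~\cite{KS}, who
treat $X(n)$ in general and work out the case $n=9$. First order systems, and
the use of rigidity, are familiar in the theory of vector-valued modular
forms~\cite{BG}, \cite{Marks}. Our rigidity lemma follows from the
classification of Tuba and Wenzl~\cite{TW}; we prove it directly by the method
of Scott~\cite{Scott} and Katz~\cite{KatzR}. The last step, from an equivariant
matrix to a twist, is the usual one, as in~\cite{F1}. What we add is the
observation that these tools replace the invariant theory.

Section~\ref{sec:Xn} recalls the classical model of the untwisted curve $X(n)$,
on which the earlier proofs also rest, and proves two uniqueness lemmas. In
Section~\ref{sec:crit} we give a criterion for a family of forms to define
$X_E(n)$ or $X_E^-(n)$. We verify it in Section~\ref{sec:eqns}, where the
arithmetic is written out in full. We do not revisit the applications
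in~\cite{F1}, such as the infinite families of congruent pairs, which take
these equations as their input.

\subsection{The modular curves}

Throughout, $K$ is a field of characteristic $0$, $n \in \{7,9,11\}$ and
$m=(n-1)/2$. Let $M = \mu_n \times \Z/n\Z$, with the pairing
$\langle (\zeta,i),(\xi,j) \rangle = \zeta^j \xi^{-i}$. The smooth projective
curve $X(n)/\Q$ has as its non-cuspidal points the isomorphism classes of pairs
$(E',\phi)$, where $\phi : E'[n] \to M$ is a symplectic isomorphism. For an
elliptic curve $E/K$, the curve $X_E^\pm(n)/K$ classifies in the same way the
pairs $(E',\psi)$, where $\psi : E'[n] \to E[n]$ is an isomorphism raising the
Weil pairing to the power $\pm 1$. Thus $X_E^+(n) = X_E(n)$.

\subsection{Statement of results}

In the next three theorems $E/K$ is any elliptic curve $y^2 = x^3+ax+b$. They
are Theorems 1.2, 1.3 and 1.4 of~\cite{F1}, with no hypothesis on $j(E)$.

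\begin{Theorem}[Halberstadt, Kraus, Poonen, Schaefer, Stoll]
\label{thm7}
The curves $X_E(7)$ and $X_E^-(7)$ are $K$-isomorphic to the plane quartics
$\FF=0$ and $\GG=0$ respectively, where
\begin{align*}
\FF &= a x^4 + 7 b x^3 z + 3 x^2 y^2 - 3 a^2 x^2 z^2 - 6 b x y z^2
  - 5 a b x z^3 \\ &\qquad + 2 y^3 z + 3 a y^2 z^2 + 2 a^2 y z^3 - 4 b^2 z^4, \\
\GG &= -a^2 x^4 + 2 a b x^3 y - 12 b x^3 z - (6 a^3 + 36 b^2) x^2 y^2
  + 6 a x^2 z^2 + 2 a^2 b x y^3 - 12 a b x y^2 z \\ &\qquad + 18 b x y z^2
  + (3 a^4 + 19 a b^2) y^4 - (8 a^3 + 42 b^2) y^3 z
  + 6 a^2 y^2 z^2 - 8 a y z^3 + 3 z^4.
\end{align*}
\end{Theorem}

\begin{Theorem}[Fisher]
\label{thm9}
The curves $X_E(9)$ and $X_E^-(9)$ are $K$-isomorphic to the curves
$\FF_1=\FF_2=0$ and $\GG_1=\GG_2=0$ in $\PP^3$ respectively, where
\begin{align*}
\FF_1 &= x^2 t + 6 x y z + 6 b x t^2 + 6 y^3 - 9 a y^2 t + 6 a^2 y t^2
  - 3 b z^3 \\ &\qquad + 3 a^2 z^2 t + 9 a b z t^2 - (a^3 - 12 b^2) t^3, \\
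\FF_2 &= x^2 z + 6 x y^2 - 6 a x y t + 2 a^2 x t^2 - 9 a y^2 z - 18 b y z^2
  + 12 a^2 y z t \\ &\qquad + a^2 z^3 + 9 a b z^2 t - 3 a^3 z t^2 + a^2 b t^3, \\
\GG_1 &= 9 x^2 y + 3 x^2 z - 6 a x y t + 6 b x t^2 - 6 a y^3 + 27 b y^2 t
  + 3 a y z^2 \\ &\qquad + 18 b y z t + 3 a^2 y t^2 + a z^3 + 3 b z^2 t
  + a^2 z t^2 - a b t^3, \\
\GG_2 &= x^3 + 6 a x y z + 18 b x y t + 3 a x z^2 + 6 b x z t + a^2 x t^2
  + 9 b y^3 + 6 a^2 y^2 t \\ &\qquad - 9 b y z^2 + 6 a^2 y z t - 3 a b y t^2
  - 4 b z^3 + 2 a^2 z^2 t + 2 b^2 t^3.
\end{align*}
\end{Theorem}

\begin{Theorem}[Fisher]
\label{thm11}
The curves $X_E(11)$ and $X_E^-(11)$ are $K$-isomorphic to the singular loci in
$\PP^4$ of the Hessians of $\FF$ and $\GG$ respectively, where
\begin{align*}
\FF &= v^3 + a v^2 z - 2 a v x^2 + 4 a v x y - 6 b v x z + a v y^2
  + 6 b v y z + a^2 v z^2 - w^3 \\ &\qquad + a w^2 z - 4 a w x^2 - 12 b w x z
  + a^2 w z^2 - 2 b x^3 + 3 b x^2 y + 2 a^2 x^2 z \\ &\qquad + 6 b x y^2
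  + 4 a b x z^2 + b y^3 - a^2 y^2 z + a b y z^2 + 2 b^2 z^3, \\
\GG &= v^2 z + 2 v w y + 4 v x y + 2 w^2 x - a w^2 z + 2 w x^2 - 2 a w y^2
  - 6 b w y z \\ &\qquad + 6 x^3 - 6 a x^2 z + 2 a^2 x z^2 + b y^3
  - 2 a^2 y^2 z - 5 a b y z^2 - b^2 z^3.
\end{align*}
\end{Theorem}

To treat the cases together, we regard a quartic ($n=7$), a pair of cubics
($n=9$) or a cubic ($n=11$) as a column $\HH$ of one or two forms in $m$
variables. We write $V(\HH) \subset \PP^{m-1}$ for its zero locus if $n=7,9$,
and for the singular locus of its Hessian if $n=11$. This depends only on the
span of the forms, and is compatible with linear changes of co-ordinates.

\section{The curve $X(n)$}
\label{sec:Xn}

\subsection{Uniformisation}
\label{sec:unif}

Let $\Omega$ be the set of $\omega=(\omega_1,\omega_2)^T \in \C^2$ such that
$\tau=\omega_1/\omega_2$ is in the upper half plane. Put $e(x)=e^{2\pi i x}$
and $q^\la = e(\la\tau)$. The elliptic curve $\C/(\Z\omega_1+\Z\omega_2)$ has a
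level structure
\[ \phi_\omega : \quad \omega_1/n \mapsto (1,\pm 1), \qquad
   \omega_2/n \mapsto (e(1/n),0), \]
the sign being fixed so that $\phi_\omega$ is symplectic. This identifies
$X(n)(\C)$ with the compactified quotient of the upper half plane by
$\Gamma(n)$. We use the $q$-expansion principle~\cite[Chapter II]{KatzE}: a
rational function on $X(n)_\C$ is defined over $\Q$ if and only if its
expansion in $q^{1/n}$ has rational coefficients.

Let $G$ be the group of symplectic automorphisms of $M$. It acts on $X(n)$ by
$\alpha : (E',\phi) \mapsto (E',\alpha\phi)$. The rule
$\phi_{\gamma\omega} = \overline{\gamma}\phi_\omega$ defines a surjective
homomorphism $\SL_2(\Z) \to G$ with kernel $\Gamma(n)$. Let $\iota_\pm$ be the
automorphism $(\zeta,i) \mapsto (\zeta,\pm i)$ of $M$. It is defined over $\Q$
and raises the pairing to the power $\pm 1$. If $\gamma^\pm$ denotes $\gamma$
with its off-diagonal entries multiplied by $\pm 1$, then
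\begin{equation}
\label{iota}
 \overline{\gamma^\pm} = \iota_\pm \, \overline{\gamma} \, \iota_\pm .
\end{equation}

We put $\Gamma = \PSL_2(\Z)$ and
$T = (\begin{smallmatrix} 1&1\\0&1 \end{smallmatrix})$. The group $\Gamma$ has
generators $S$ and $R$, of orders $2$ and $3$, with $SRT=1$. Hence a character
of $\Gamma$ has order dividing $6$ and is determined by its value at $T$.

\subsection{Klein's model}

For $j$ odd let
\[ \theta_j(\tau) = \frac{1}{\eta(\tau)} \sum_{k \in \Z} (-1)^k
   q^{(2nk+j)^2/(8n)}, \]
where $\eta$ is Dedekind's function. Define a column $\Theta$ of functions, and
a column $\BF = (F_i)$ of forms in $\uu = (u_1,\ldots,u_m)^T$, as follows.
\[ \begin{array}{lll}
n=7 & \Theta = (\theta_1,-\theta_5,\theta_3)^T
    & F_1 = u_1^3u_2+u_2^3u_3+u_3^3u_1 \\[1ex]
n=9 & \Theta = (\theta_1,-\theta_7,-\theta_5,-\theta_3)^T
    & F_1 = u_1^2u_2+u_2^2u_3+u_3^2u_1 \\[0.3ex]
    && F_2 = u_1u_2^2+u_2u_3^2+u_3u_1^2-u_4^3 \\[1ex]
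n=11 & \Theta = (\theta_1,-\theta_3,\theta_9,\theta_5,\theta_7)^T
    & F_1 = u_1^2u_2+u_2^2u_3+u_3^2u_4+u_4^2u_5+u_5^2u_1
\end{array} \]

We quote the following classical description of $X(n)$. See~\cite{K3}
and~\cite[Chapter 3]{FK} for the transformation laws. For the equations
see~\cite{K1}, \cite{Elkies} when $n=7$, \cite{KQ} when $n=9$,
and~\cite{K2}, \cite{AR} when $n=11$. These sources differ in how they order
the theta constants and scale them by roots of unity.

\begin{Theorem}
\label{klein}
\begin{enumerate}
\item The map $\Theta$ induces an isomorphism of $X(n)_\C$ onto $V(\BF)$.
\item There are representations $\rho$ and $\pi$ of $\Gamma$ such that
$\Theta(\gamma\tau) = \rho(\gamma)\Theta(\tau)$ and
$\BF \circ \rho(\gamma) = \pi(\gamma)\BF$ for all $\gamma \in \Gamma$.
\item For some $\delta \in \Gamma$, diagonal mod $n$, the matrix $\rho(\delta)$
is a monomial matrix which, up to scalars, cyclically permutes the variables
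occurring in $F_1$.
\end{enumerate}
\end{Theorem}

By the $q$-expansion principle the isomorphism in (i) is defined over $\Q$, and
we use it to identify $X(n)$ with $V(\BF)$. The $q$-expansions also show that
$\rho(T) = \Diag(e(r_i))$ and $\pi(T) = \Diag(e(s_i))$, where
\begin{equation}
\label{rs}
\begin{array}{lll}
n=7 \quad & r = \frac{1}{42}(-1,17,5) & s = (\frac13) \\[0.7ex]
n=9 & r = \frac{1}{36}(-1,23,11,3) & s = (\frac{7}{12},\frac14) \\[0.7ex]
n=11 & r = \frac{1}{33}(-1,2,29,8,17) \quad & s = (0).
\end{array}
\end{equation}
As the $r_i$ are distinct mod $\Z$, the curve $X(n)$ spans $\PP^{m-1}$. So each
$\alpha \in G$ acts through a unique element $[\alpha] \in \PGL_m$, and
$[\overline{\gamma}]$ is the class of $\rho(\gamma)$. In particular
$\rho(\Gamma(n))$ consists of scalars, and $\alpha \mapsto [\alpha]$ is Galois
equivariant. We put $\rho^\pm(\gamma) = \rho(\gamma^\pm)$ and
$\pi^\pm(\gamma) = \pi(\gamma^\pm)$. Then $\rho^\pm(T) = \rho(T)^{\pm1}$ and
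$\pi^\pm(T) = \pi(T)^{\pm 1}$.

\subsection{Two uniqueness lemmas}

\begin{Lemma}
\label{rigid}
Let $\nu$ be one of $\rho^\pm$, $\pi^\pm$. Then $\nu$ is irreducible, and any
complex representation $\nu'$ of $\Gamma$ with $\nu'(T) = \nu(T)$ is isomorphic
to $\nu$.
\end{Lemma}

\begin{proof}
In each of the lists~\eqref{rs} no non-empty proper sublist has sum in
$\frac16\Z$. (The whole list does, so it is enough to look at single entries
and pairs.) The determinant of a subrepresentation has order dividing $6$.
Therefore $\nu$ and $\nu'$ are irreducible. Moreover $\det\nu = \det\nu'$,
since these characters agree at $T$. We may thus assume that the dimension
$\ell$ is $2,3,4$ or $5$.

In either representation $S$ and $R$ have no common eigenvector, so the
dimensions of their largest eigenspaces add up to at most $\ell$. As
$\lceil \ell/2 \rceil + \lceil \ell/3 \rceil = \ell$, these dimensions are
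exactly $\lceil \ell/2 \rceil$ and $\lceil \ell/3 \rceil$. If $R$ has only two
eigenvalues then it is a linear combination of the identity and an involution
$J$. For an eigenvector $v$ of $SJ$ the span of $v$ and $Jv$ is then
$\Gamma$-stable, and so $\ell = 2$. The multiplicities of the eigenvalues are
therefore
\[ \begin{array}{c|cccc}
\ell & 2 & 3 & 4 & 5 \\ \hline
S & (1,1) & (2,1) & (2,2) & (3,2) \\
R & (1,1,0) & (1,1,1) & (2,1,1) & (2,2,1)
\end{array} \]
and in each case the determinant decides which eigenvalue has which
multiplicity. So each of $S$, $R$, $T$ has conjugate images under $\nu$ and
$\nu'$. The dimension of its fixed space in $U = \Hom_\C(\nu,\nu')$ is the sum
of the squares of the multiplicities. Since $T$ has $\ell$ distinct
eigenvalues, these three dimensions add up to $6,11,18,27$ in the four cases,
that is, to $\ell^2+2$. Hence the middle term of the complex
\[ U \longrightarrow (1-S)U \oplus (1-R)U \oplus (1-T)U \longrightarrow U \]
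has dimension $2\ell^2-2$. Here the maps are
$u \mapsto ((1-S)u,(1-R)u,(1-T)u)$ and $(u,u',u'') \mapsto u+Su'+SRu''$, and
their composite is $1-SRT=0$.

Suppose $\nu \not\cong \nu'$. By Schur's lemma $U$ has no non-zero invariants
or coinvariants. So the first map is injective, and the second, whose image
contains $(1-S)U+(1-R)U$, is surjective. The middle term then has dimension at
least $2\ell^2$, a contradiction.
\end{proof}

\begin{Lemma}
\label{unique}
Let $\BF'$ be a column of complex forms, of the same length and degree as
$\BF$. If $\BF' \circ \rho(\gamma) = \pi(\gamma)\BF'$ for all
$\gamma \in \Gamma$, then $\BF'$ is a scalar multiple of $\BF$.
\end{Lemma}

\begin{proof}
Taking $\gamma=T$ shows that each monomial $\prod u_i^{d_i}$ in $F_1'$ has
$\sum d_ir_i \equiv s_1 \pmod{\Z}$. For $n=7,9,11$ this reads
\[ 3d_2+d_3 \equiv 3, \qquad 6d_2+3d_3+d_4 \equiv 6, \qquad
   d_2-d_3+3d_4+6d_5 \equiv 1 \pmod{n} \]
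respectively. The only solutions of the given degree are the monomials in
$F_1$. Subtracting a multiple of $\BF$, we may assume one of them is missing
from $F_1'$.

Now $\rho(\delta)$ permutes these monomials transitively, up to scalars. So
$F_1 \circ \rho(\delta)$, which is in the span of the $F_i$, is a multiple of
$F_1$. By hypothesis $F_1' \circ \rho(\delta)$ is the same multiple of $F_1'$.
Hence all the monomials are missing, and $F_1'=0$. Since $\pi$ is irreducible,
$\BF'=0$.
\end{proof}

\section{Twisting by a differential equation}
\label{sec:crit}

\subsection{Modular systems}

A function $f$ on $\Omega$ has {\em weight} $k$ if
$f(\omega) = \omega_2^{-k}f(\tau)$, where $f(\tau)$ is short for $f(\tau,1)$.
No invariance under $\SL_2(\Z)$ is implied. If $f$ is holomorphic, its Serre
derivative $\partial f$ is the function of weight $k+2$ given by
\[ (\partial f)(\tau) = q\frac{df}{dq} - \frac{k}{12}E_2(\tau)f(\tau), \]
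where $E_2,E_4,E_6$ denote the Eisenstein series with constant term $1$. The
operator $\partial$ is a derivation, it commutes with the action of
$\SL_2(\Z)$, and Ramanujan's identities say that $\partial E_4 = -E_6/3$ and
$\partial E_6 = -E_4^2/2$; see~\cite[Section 5]{Zagier}. We put $a=-3E_4$ and
$b=2E_6$, of weights $4$ and $6$. Then
\begin{equation}
\label{ram}
 \partial a = b/2, \qquad \partial b = -a^2/9.
\end{equation}
Fixed constant multiples of $\wp$ and $\wp'$ identify
$\C/(\Z\omega_1+\Z\omega_2)$ with $y^2 = x^3+a(\omega)x+b(\omega)$. Each pair
$(a,b) \in \C^2$ with $4a^3+27b^2 \ne 0$ comes from exactly one lattice.

\begin{Definition}
A {\em system} consists of even integers $k_1,\ldots,k_\ell$ and an
$\ell \times \ell$ matrix $A$ over $\Q[a,b]$, with $A_{ij}$ homogeneous of
weight $k_i-k_j+2$. A {\em solution} is a column $\f$ of holomorphic functions
on $\Omega$, of weights $k_1,\ldots,k_\ell$, such that $\partial\f = A\f$. The
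{\em exponents} are the eigenvalues of
\[ N(A) = A|_{(a,b)=(-3,2)} + \tfrac{1}{12}\Diag(k_1,\ldots,k_\ell). \]
\end{Definition}

In terms of $q$, the equation $\partial \f = A\f$ is
\begin{equation}
\label{ode}
 q\frac{d\f}{dq} = \Big( A + \frac{E_2}{12}\Diag(k_1,\ldots,k_\ell) \Big) \f.
\end{equation}
The matrix on the right has entries in $\Q[[q]]$, converges for $|q|<1$, and
has constant term $N(A)$. The solutions form an $\ell$-dimensional vector
space, on which $\Gamma$ acts since the weights are even. A {\em fundamental
matrix} is one whose columns are a basis for this space. It is invertible at
every point of $\Omega$.

\begin{Lemma}
\label{solve}
Let $\nu$ be one of $\rho^\pm$, $\pi^\pm$. Suppose a system has exponents
$\la_1,\ldots,\la_\ell$ with $\nu(T) = \Diag(e(-\la_i))$. Then it has a
fundamental matrix $g$ satisfying
\begin{equation}
\label{mono}
 g(\gamma\omega) = g(\omega)\nu(\gamma)^{-1} \qquad
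 \text{for all } \gamma \in \SL_2(\Z).
\end{equation}
Moreover $g=g_0C$, where $C$ is a constant diagonal matrix and the $i$th column
of $g_0(\tau)$ has entries in $q^{\la_i}\Q[[q]]$.
\end{Lemma}

\begin{proof}
The $\la_i$ are rational and distinct mod $\Z$. So the method of Frobenius,
applied to~\eqref{ode} with rational eigenvectors of $N(A)$ as leading terms,
gives a fundamental matrix $g_0$ of the stated form. We have
$g_0(\gamma\omega) = g_0(\omega)\nu'(\gamma)^{-1}$ for a representation $\nu'$
of $\Gamma$, and visibly $\nu'(T)=\nu(T)$. By Lemma~\ref{rigid} there is a
matrix $C$ with $\nu' = C\nu C^{-1}$. It commutes with $\nu(T)$, and so is
diagonal. Then $g=g_0C$ satisfies~\eqref{mono}.
\end{proof}

\subsection{The criterion}

Let $\HH$ be a non-zero column of forms in $\x = (x_1,\ldots,x_m)^T$, with
coefficients in $\Q[a,b]$, of the same length and degree as $\BF$. Suppose that
the $x_i$ have been given even weights for which each entry of $\HH$ is
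weighted homogeneous.

\begin{Proposition}
\label{crit}
Fix a sign. Suppose that~\eqref{ram} extends to a derivation of $\Q[a,b,\x]$
with
\[ \partial\x = A\x \qquad \text{and} \qquad \partial\HH = B\HH, \]
where $A$ and $B$ are systems for the weights of $\x$ and of $\HH$. Suppose
that, mod $\Z$, the exponents of $A$ are the $\mp r_i$ and those of $B$ are the
$\mp s_i$. Then $V(\HH)$ is $K$-isomorphic to $X_E^\pm(n)$ for every elliptic
curve $E : y^2=x^3+ax+b$ over $K$.
\end{Proposition}

\begin{proof}
{\em Step 1: the change of co-ordinates.} Let $g=g_0C$ and $h$ be the
fundamental matrices for $A$ and $B$ given by Lemma~\ref{solve}, with
$\nu=\rho^\pm$ and $\nu = \pi^\pm$. For $\uu \in \C^m$ the column $g\uu$ is a
solution of $A$. By the chain rule $\HH(a,b;g\uu)$ is a solution of $B$. Hence
\[ \HH(a(\omega),b(\omega);g(\omega)\uu) = h(\omega)\BF'(\uu) \]
with $\BF'$ independent of $\omega$. Evidently $\BF'$ is a non-zero column of
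forms of the same degree as $\BF$. By~\eqref{mono} the left hand side is
unchanged if we replace $(\omega,\uu)$ by
$(\gamma\omega,\rho^\pm(\gamma)\uu)$. So
$\BF' \circ \rho(\gamma^\pm) = \pi(\gamma^\pm)\BF'$ for all $\gamma$, and
$\BF'$ is a non-zero multiple of $\BF$ by Lemma~\ref{unique}. Thus at every
point of $\Omega$,
\begin{equation}
\label{span}
 \text{the entries of $\HH \circ g$ span the same space as those of $\BF$.}
\end{equation}

{\em Step 2: rationality.} Let $Z/\Q$ be the variety of triples $(a,b,\phi)$,
where $4a^3+27b^2 \ne 0$ and $\phi$ is a symplectic isomorphism from the
$n$-torsion of $y^2=x^3+ax+b$ to $M$. It is \'etale over the $(a,b)$-plane,
and $\omega \mapsto (a(\omega),b(\omega),\phi_\omega)$ identifies $Z(\C)$ with
$\Gamma(n)\backslash\Omega$.

Take a ratio of two non-zero entries of $g_0$, and multiply by the power of
$b/a$ that makes its weight $0$. The result is invariant under $\Gamma(n)$,
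because $\rho^\pm(\Gamma(n))$ consists of scalars. By~\eqref{mono} and the form
of $g_0$ it is meromorphic at every cusp, and has a rational $q$-expansion. It
is therefore a rational function on $X(n)$ defined over $\Q$. So $g_0$ induces
a rational map $Z \to \PGL_m$ over $\Q$, which is a morphism since it is
everywhere holomorphic. By~\eqref{iota} and~\eqref{mono}, the morphism
$g=g_0C$ satisfies
\begin{equation}
\label{equiv}
 g(a,b,\alpha\phi) = g(a,b,\phi)\,[\iota_\pm\alpha\iota_\pm]^{-1}
 \qquad \text{for all } \alpha \in G.
\end{equation}

Let $\sigma \in \Aut(\C)$. The conjugate of $g$ by $\sigma$ is $gP$, where
$P = C^{-1}\sigma(C)$. It also satisfies~\eqref{equiv}, by the Galois
equivariance of $\alpha \mapsto [\iota_\pm\alpha\iota_\pm]$. Hence
$P\rho(\gamma)P^{-1} = \chi(\gamma)\rho(\gamma)$ for some character $\chi$ of
$\Gamma$. As $P$ is diagonal we have $\chi(T)=1$. So $\chi$ is trivial, and $P$
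is a scalar by Schur's lemma. It follows that $g : Z \to \PGL_m$ is defined
over $\Q$. Now~\eqref{span} and~\eqref{equiv} are algebraic conditions over
$\Q$ that hold on $Z(\C)$, and so they hold on $Z(\Kbar)$.

{\em Step 3: descent.} Choose a symplectic isomorphism $\phi : E[n] \to M$ over
$\Kbar$. Then $(E',\psi) \mapsto (E',\iota_\pm\phi\psi)$ defines a
$\Kbar$-isomorphism $X_E^\pm(n) \to X(n)$. By~\eqref{span}, the projective
transformation $g(a,b,\phi)$ carries $X(n)=V(\BF)$ onto $V(\HH)$. Composing
gives an isomorphism
\[ \beta_\phi : X_E^\pm(n) \to V(\HH); \qquad
   (E',\psi) \mapsto g(a,b,\phi) \cdot (E',\iota_\pm\phi\psi). \]
Replacing $\phi$ by $\alpha\phi$ moves the point $(E',\iota_\pm\phi\psi)$ by
$[\iota_\pm\alpha\iota_\pm]$. So $\beta_\phi$ is independent of $\phi$,
by~\eqref{equiv}. For $\sigma \in \Gal(\Kbar/K)$ we deduce that
$\sigma(\beta_\phi) = \beta_{\sigma(\phi)} = \beta_\phi$. Therefore
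$\beta_\phi$ is defined over $K$.
\end{proof}

\section{Equations for the twists}
\label{sec:eqns}

It remains to write down six derivations. They were found by solving the linear
equations that $\partial\HH = B\HH$ imposes on the unknown coefficients of $A$
and $B$. To avoid fractions we list an integer multiple $D$ of $\partial$. The
identities for $D\HH$ are expanded term by term in Section~\ref{sec:tables}. We
certify the exponents by giving eigenvectors of $N(A)$. These are column
vectors, printed as rows.

\subsection{The case $n=7$}

Let $D = 252\,\partial$, so that $Da=126b$ and $Db=-28a^2$.

\begin{proof}[Proof of Theorem~\ref{thm7}]
For $\FF$ we give $x,y,z$ weights $-2,0,-4$ and put
\[ Dx = 6y+22az, \qquad Dy = -4ax-57bz, \qquad Dz = -18x. \]
Then $\FF$ has weight $-4$ and $D\FF=0$. So $B=0$ has exponent $-1/3 = -s_1$.
The exponents of $A$ are the $-r_i$:
\[ N(A) = \frac{1}{42}
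\begin{pmatrix} -7&1&-11 \\ 2&0&-19 \\ -3&0&-14 \end{pmatrix} \qquad
\begin{array}{r|l}
1/42 & (-5,-29,1) \\ -17/42 & (1,1,1) \\ -5/42 & (-3,5,1).
\end{array} \]

For $\GG$ we give $x,y,z$ weights $2,0,4$ and put
\[ Dx = 4ay+18z, \qquad Dy = -6x, \qquad Dz = -22ax+57by. \]
Then $\GG$ has weight $16$ and $D\GG=0$. So $B=0$ has exponent
$4/3 \equiv s_1$. The new matrix $N(A)$ is minus the transpose of the old one,
and so has eigenvalues $r_i$. Proposition~\ref{crit} applies to $\FF$ with sign
$+$, and to $\GG$ with sign $-$.
\end{proof}

\subsection{The case $n=9$}

Let $D = 108\,\partial$, so that $Da=54b$ and $Db=-12a^2$.

\begin{proof}[Proof of Theorem~\ref{thm9}]
For $(\FF_1,\FF_2)$ we give $x,y,z,t$ weights $0,-2,-4,-6$ and put
\[ Dx = -9ay+9bz+24a^2t, \quad Dy = x+27bt, \quad
   Dz = -12y+15at, \quad Dt = -15z. \]
The forms have weights $-6,-4$, and satisfy $D\FF_1=-9\FF_2$ and
$D\FF_2=9a\FF_1$. So
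$N(B) = \frac{1}{12}(\begin{smallmatrix} -6&-1\\-3&-4 \end{smallmatrix})$, with
eigenvalues $-7/12$ and $-1/4$. For $A$ we have
\[ N(A) = \frac{1}{108}
\begin{pmatrix} 0&27&18&216 \\ 1&-18&0&54 \\ 0&-12&-36&-45 \\ 0&0&-15&-54
\end{pmatrix} \qquad
\begin{array}{r|l}
1/36 & (633,43,-19,5) \\ -23/36 & (-3,-1,1,1) \\
-11/36 & (-15,-17,-7,5) \\ -3/36 & (-27,3,-3,1).
\end{array} \]

For $(\GG_1,\GG_2)$ we give $x,y,z,t$ weights $2,0,0,-2$ and put
\[ Dx = -3ay-9az+6bt, \quad Dy = -6x-11at, \quad
   Dz = 15x+21at, \quad Dt = 9y-6z. \]
The forms have weights $4,6$, and satisfy $D\GG_1=-9\GG_2$ and
$D\GG_2=9a\GG_1$. So
$N(B) = \frac{1}{12}(\begin{smallmatrix} 4&-1\\-3&6 \end{smallmatrix})$, with
eigenvalues $7/12$ and $1/4$. For $A$ we have
\[ N(A) = \frac{1}{36}
\begin{pmatrix} 6&3&9&4 \\ -2&0&0&11 \\ 5&0&0&-21 \\ 0&3&-2&-6
\end{pmatrix} \qquad
\begin{array}{r|l}
-1/36 & (5,-1,-4,1) \\ -13/36 & (-1,-1,2,1) \\
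11/36 & (-77,25,-56,11) \\ 3/36 & (9,5,-6,3).
\end{array} \]
Comparison with~\eqref{rs} shows that Proposition~\ref{crit} applies, with sign
$+$ in the first case and sign $-$ in the second.
\end{proof}

\subsection{The case $n=11$}

Let $D = 396\,\partial$, so that $Da=198b$ and $Db=-44a^2$.

\begin{proof}[Proof of Theorem~\ref{thm11}]
For $\FF$ we give $v,w,x,y,z$ weights $0,0,-2,-2,-4$ and put
\begin{gather*}
Dv = 52ax+35ay-24bz, \qquad Dw = -40ax-3ay+42bz, \\
Dx = -9v+6w+41az, \qquad Dy = -30v-12w-6az, \qquad Dz = -72x-9y.
\end{gather*}
Then $\FF$ has weight $0$ and $D\FF=0$, so $B=0$ has exponent $0$. For $A$ we
have
\[ N(A) = \frac{1}{132}
\begin{pmatrix} 0&0&-52&-35&-16 \\ 0&0&40&3&28 \\ -3&2&-22&0&-41 \\
-10&-4&0&-22&6 \\ 0&0&-24&-3&-44 \end{pmatrix} \quad
\begin{array}{r|l}
1/33 & (-17,-103,-17,24,7) \\ -2/33 & (-9,13,-5,4,3) \\
4/33 & (57,-21,-11,-12,5) \\ -8/33 & (-11,-1,1,-12,1) \\
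-17/33 & (1,-1,1,0,1).
\end{array} \]

For $\GG$ we give $v,w,x,y,z$ weights $2,0,0,-2,-4$ and put
\begin{gather*}
Dv = -32aw-64ax+27by-6a^2z, \qquad Dw = 18v+38ay-135bz, \\
Dx = 6v-10ay+81bz, \qquad Dy = -6w-36x+50az, \qquad Dz = -60y.
\end{gather*}
Then $\GG$ has weight $0$ and $D\GG=0$, so again $B=0$ has exponent $0$. For
$A$ we have
\[ N(A) = \frac{1}{66}
\begin{pmatrix} 11&16&32&9&-9 \\ 3&0&0&-19&-45 \\ 1&0&0&5&27 \\
0&-1&-6&-11&-25 \\ 0&0&0&-10&-22 \end{pmatrix} \quad
\begin{array}{r|l}
-1/33 & (-9,17,-4,-2,1) \\ 2/33 & (-18,-8,13,-13,5) \\
-4/33 & (36,-2,-17,-7,5) \\ 8/33 & (648,130,43,-19,5) \\
-16/33 & (0,2,-1,1,1).
\end{array} \]
Mod $\Z$ the exponents are the $-r_i$ in the first case and the $r_i$ in the
second. We conclude by Proposition~\ref{crit}.
\end{proof}

\subsection{Tables}
\label{sec:tables}

For each of the eight forms $H$ we have $DH = \sum_\xi H_\xi \, D\xi$. Here
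$H_\xi$ is the partial derivative, and $\xi$ runs over $a$, $b$ and then the
co-ordinates in the order used above. The tables list every monomial that
occurs in one of the products $H_\xi \, D\xi$, together with its non-zero
coefficients in these products, in order. For $n=7$ and $n=11$ every sum is
zero. For $n=9$ the totals are the coefficients of $-9\FF_2$, $9a\FF_1$,
$-9\GG_2$ and $9a\GG_1$.

{\footnotesize
\[ \begin{array}{ll|ll}
\multicolumn{4}{c}{\text{Table 1: $n=7$}} \\[0.5ex]
\multicolumn{2}{c|}{D\FF} & \multicolumn{2}{c}{D\GG} \\ \hline
bx^4 & 126-126 & abx^4 & -252-12+264 \\
ax^3y & 24-24 & a^3x^3y & -56-16+72 \\
a^2x^3z & -196+88+108 & b^2x^3y & 252+432-684 \\
bx^2yz & 126-342+216 & a^2x^3z & 336-72-264 \\
abx^2z^2 & -756+462+24+270 & a^2bx^2y^2 & -2268+2016+24-36+264 \\
xy^3 & 36-36 & abx^2yz & -36+144-108 \\
axy^2z & 132-24-108 & bx^2z^2 & 756-648-108 \\
a^2xyz^2 & 168-36-24-108 & a^4xy^3 & -56-48-72+176 \\
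a^3xz^3 & 140-132-8 & ab^2xy^3 & 504-288-456+240 \\
b^2xz^3 & -630+342+288 & a^3xy^2z & 336-216+144-264 \\
by^2z^2 & 378-36-342 & b^2xy^2z & -1512-1296+756+2052 \\
abyz^3 & 504-162-342 & a^2xyz^2 & -504+48-72+528 \\
a^2bz^4 & 224-110-114 & axz^3 & 216+48-264 \\
&& a^3by^4 & 1512-1064+8-456 \\
&& b^3y^4 & 2394-2394 \\
&& a^2by^3z & -3024+2352-12+684 \\
&& aby^2z^2 & 1512-144-1368 \\
&& byz^3 & -1008+324+684
\end{array} \]

\[ \begin{array}{ll|ll}
\multicolumn{4}{c}{\text{Table 2: $n=9$, direct case}} \\[0.5ex]
\multicolumn{2}{c|}{D\FF_1} & \multicolumn{2}{c}{D\FF_2} \\ \hline
x^2z & 6-15=-9 & x^2y & 12-12=0 \\
xy^2 & 18-72=-54 & ax^2t & -6+15=9 \\
axyt & -18-18+90=54 & axyz & -18-18+90=54 \\
bxzt & 18+162-180=0 & bxyt & -324+324=0 \\
a^2xt^2 & -72+48+6=-18 & bxz^2 & 18-18=0 \\
ay^2z & -54+135=81 & a^2xzt & 48+12-60=0 \\
by^2t & -486+486=0 & abxt^2 & 216-162=54 \\
byz^2 & 54+108=162 & ay^3 & -54+108=54 \\
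a^2yzt & 144-72-180=-108 & by^2z & -486+54+432=0 \\
abyt^2 & 648-54-486-108=0 & a^2y^2t & 198-279=-81 \\
a^2z^3 & 36-45=-9 & a^2yz^2 & 216-36-180=0 \\
abz^2t & 324-135-270=-81 & abyzt & 1296-54-486-756=0 \\
a^3zt^2 & -108+90+45=27 & a^3yt^2 & -162+216=54 \\
b^2zt^2 & 486+54-540=0 & abz^3 & 108-135=-27 \\
a^2bt^3 & -162-288+144+162+135=-9 & a^3z^2t & -108+45+90=27 \\
&& b^2z^2t & 486-486=0 \\
&& a^2bzt^2 & -486+18+324+270-45=81 \\
&& a^4t^3 & -12+48-45=-9 \\
&& ab^2t^3 & 108
\end{array} \]

\[ \begin{array}{ll|ll}
\multicolumn{4}{c}{\text{Table 3: $n=9$, reverse case}} \\[0.5ex]
\multicolumn{2}{c|}{D\GG_1} & \multicolumn{2}{c}{D\GG_2} \\ \hline
x^3 & -54+45=-9 & ax^2y & -9+90=81 \\
ax^2t & -63+63=0 & ax^2z & -27-36+90=27 \\
axy^2 & -54+108-54=0 & bx^2t & 18-108+90=0 \\
axyz & -180+90+36=-54 & bxy^2 & -162+162=0 \\
bxyt & -324+108-324+270+108=-162 & bxyz & 324-270-54=0 \\
axz^2 & -54-18+45=-27 & a^2xyt & -216-72+216+18=-54 \\
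bxzt & 36-108+90-72=-54 & bxz^2 & 162+54-180-36=0 \\
a^2xt^2 & -72+48+15=-9 & a^2xzt & -72-102+186-12=0 \\
by^3 & -324+243=-81 & abxt^2 & 108-180+126=54 \\
a^2y^2t & -324+18+198+54=-54 & a^2y^3 & -108+54=-54 \\
byz^2 & 162-81=81 & a^2y^2z & -18+18=0 \\
a^2yzt & -216+54+126-18=-54 & aby^2t & 648-54-297-54=243 \\
abyt^2 & 324-54-594+378-27=27 & a^2yz^2 & 108-63-18=27 \\
bz^3 & 54-18=36 & abyzt & 648-144-378+36=162 \\
a^2z^2t & -36-33+63-12=-18 & a^3yt^2 & 36-3-132+126=27 \\
abzt^2 & 108-54-198+126+18=0 & b^2yt^2 & -162+108+54=0 \\
a^3t^3 & 12-33+21=0 & a^2z^3 & 48-27-12=9 \\
b^2t^3 & -54+36=-18 & abz^2t & 216-36+99-252=27 \\
&& a^3zt^2 & -9-66+84=9 \\
&& b^2zt^2 & 36-36=0 \\
&& a^2bt^3 & -48+6+33=-9
\end{array} \]

\[ \begin{array}{ll|ll}
\multicolumn{4}{c}{\text{Table 4: $n=11$}} \\[0.5ex]
\multicolumn{2}{c|}{D\FF} & \multicolumn{2}{c}{D\GG} \\ \hline
av^2x & 156+36-120-72 & v^2y & 36+24-60 \\
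av^2y & 105-36-60-9 & vw^2 & 12-12 \\
bv^2z & 198-72+54-180 & vwx & 72+24-96 \\
avwx & 48-48 & avwz & -64-36+100 \\
avwy & 24-24 & vx^2 & 36+108-144 \\
bvwz & 72-72 & avxz & -128-72+200 \\
bvx^2 & -396+54-90+432 & avy^2 & 40-40 \\
bvxy & 792-54-360-378 & bvyz & 54-378+324 \\
a^2vxz & 264+104-200-24-144 & a^2vz^2 & -12+12 \\
bvy^2 & 198-54-90-54 & aw^2y & -64-20+24+60 \\
a^2vyz & -264+70+164+48-18 & bw^2z & -198+162+36 \\
abvz^2 & 396-48-282-66 & awxy & -256+152-40+144 \\
aw^2x & 120-48-72 & bwxz & -540+324+216 \\
aw^2y & 9-9 & bwy^2 & -396+54-18+360 \\
bw^2z & 198-126-72 & a^2wyz & 264-12-76-176 \\
bwx^2 & -792-36-36+864 & abwz^2 & 270-270 \\
bwxy & 36-144+108 & ax^2y & -256+76-180+360 \\
a^2wxz & 528-80-304-144 & bx^2z & -1188-270+1458 \\
bwy^2 & 36-36 & bxy^2 & 108-108 \\
a^2wyz & -6+24-18 & a^2xyz & -24+120+144-240 \\
abwz^2 & 396+84-468-12 & abxz^2 & 792-972+180 \\
a^2x^3 & 88-104+160-144 & a^2y^3 & -44-76+120 \\
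a^2x^2y & -132+138+12-18 & aby^2z & -792+42+150+600 \\
abx^2z & 792-264+312-246-18-576 & a^3yz^2 & 220-20-200 \\
a^2xy^2 & -264+192+72 & b^2yz^2 & -990+810+180 \\
abxyz & 6+36+246-72-216 & a^2bz^3 & 88+162-250 \\
a^3xz^2 & -176+52-40+164 && \\
b^2xz^2 & 792+144-504-432 && \\
a^2y^3 & -44+35+9 && \\
aby^2z & -396+186+246-18-18 && \\
a^3yz^2 & -44+35-3+12 && \\
b^2yz^2 & 198-144-54 && \\
a^2bz^3 & -176-24+42+164-6 &&
\end{array} \]
}

\end{document}
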